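\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{notation}[lemma]{Notation}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bH}{{\bf H}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pos}{Pos}
\DeclareMathOperator{\length}{length}

\begin{document}

\title[General sheaves on rational and ruled surfaces]{The cohomology of general sheaves on arbitrary rational and ruled surfaces}
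\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a birationally ruled surface of Picard rank $\rho$, for example any blowup of $\PP^2$. We compute the cohomology of the general sheaf of large rank on $X$ whenever the discriminant exceeds $(\rho-2)/8$. In this range, effective divisors are the only obstruction to weak Brill-Noether, and there is no obstruction when the total slope minus $K_X/2$ is nef. The bound on the discriminant is optimal for every $\rho\geq 10$. We deduce that a large rank form of the Segre-Harbourne-Gimigliano-Hirschowitz conjecture is equivalent to the $(-1)$-curves conjecture. We also give a numerical criterion for global generation.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X$ be a smooth complex projective surface together with a morphism to a curve whose general fiber $F$ is isomorphic to $\PP^1$. Every surface of Kodaira dimension $-\infty$ other than $\PP^2$ is {\em birationally ruled} in this sense. A numerical Chern character $\bv$ of rank $r=r(\bv)>0$ has {\em total slope} and {\em discriminant}
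$$\nu(\bv)=\frac{c_1(\bv)}{r},\qquad \Delta(\bv)=\frac{\nu(\bv)^2}{2}-\frac{\ch_2(\bv)}{r}.$$
Write $\cP(\bv)$ for the stack of $F$-prioritary sheaves of character $\bv$. Walter \cite{Walter} proves that it is irreducible when $r\geq 2$. If $H$ is ample and $H\cdot(K_X+F)<0$, then the Gieseker $H$-semistable sheaves form an open substack. Hence, all our statements about the general sheaf in $\cP(\bv)$ also apply to the general $H$-semistable sheaf of character $\bv$, whenever there is one.

\begin{definition}
The character $\bv$ satisfies {\em weak Brill-Noether} if $\cP(\bv)$ is nonempty and its general member has at most one nonzero cohomology group.
\end{definition}

When $\chi(\bv)=0$, this is the condition needed to define the theta divisor. G\"ottsche and Hirschowitz \cite{GH} prove the analogous property for stable sheaves of rank at least two on $\PP^2$. Coskun and Huizenga \cite{CH} pose the problem for all rational surfaces. For $\chi(\bv)=0$, they solve it on Hirzebruch surfaces and find sufficient conditions on blowups. The cohomology of the general sheaf has since been computed on Hirzebruch surfaces \cite{CH2} and, by Levine and Zhang, on del Pezzo surfaces of degree at least $4$ \cite{LZ}. Zhao \cite{Zhao} treats blowups of $\PP^2$ at collinear points and deduces sufficient conditions for general points. Goller and Lin \cite{GL} give sufficient conditions on any rational surface, in a range where $c_1\cdot(K_X+F)\leq 0$. See \cite{CHN} for a survey.

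On an arbitrary blowup of $\PP^2$, no formula is known even for the cohomology of line bundles. In this paper, we show that there is a closed formula in large rank. It holds on every birationally ruled surface, with no restriction on the number or the position of the points that are blown up.

\subsection*{The obstruction from divisors}
We count the zero divisor as effective. Call an effective divisor $C$ {\em admissible} for $\bv$ if $(\nu(\bv)-C)\cdot F>-1$, and set
$$e(\bv)=\max\big(\{0\}\cup\{\chi(\bv(-C)) : C \mbox{ is admissible for } \bv\}\big).$$

\begin{proposition}\label{prop-lower}
Let $r(\bv)\geq 2$ and let $V\in\cP(\bv)$ be general. Then $H^2(X,V(-C))=0$ for every admissible $C$, and $h^0(X,V)\geq e(\bv)$.
\end{proposition}

\begin{proof}
The restriction of $V$ to a general fiber is balanced (Theorem \ref{thm-Walter}), so every summand of $V(-C)|_F$ has degree at least $-1$. Since $K_X\cdot F=-2$, there is no nonzero map $V(-C)\to\OO_X(K_X)$. By Serre duality, $H^2(X,V(-C))=0$. Hence, $h^0(X,V)\geq h^0(X,V(-C))\geq\chi(\bv(-C))$.
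\end{proof}

Our main theorem says that this lower bound is attained. Let $\rho$ be the Picard rank of $X$, let $\bv^D=\bv^*(K_X)$ be the Serre dual character, and put
$$\Delta_X=\frac{\rho-2}{8}.$$

\begin{theorem}\label{thmMain}
Let $X$ be a birationally ruled surface, let $\Sigma\subset N^1(X)_\RR$ be a bounded set and let $\epsilon>0$. There is an integer $r_0$ with the following property. If
$$r(\bv)\geq r_0,\qquad \nu(\bv)\in\Sigma\qquad\mbox{and}\qquad \Delta(\bv)\geq\Delta_X+\epsilon,$$
then $\cP(\bv)$ is nonempty and a general $V\in\cP(\bv)$ satisfies
$$h^0(X,V)=e(\bv),\quad h^1(X,V)=e(\bv)+e(\bv^D)-\chi(\bv),\quad h^2(X,V)=e(\bv^D).$$
\end{theorem}

Thus a compact set of slopes and discriminants with $\Delta>\Delta_X$ contains only finitely many characters for which the formula fails. In particular, if $\Delta(\bv)>\Delta_X$, then the formula holds for $n\bv$ for all $n\gg0$.

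Both kinds of hypotheses are needed. For every $\rho\geq10$, there is a rational surface on which $\Delta_X$ cannot be replaced by a smaller number (Example \ref{ex-sharp}). The formula can also fail in rank one (Example \ref{ex-rankone}). Our proof does not give an explicit value of $r_0$, and we do not know whether one can always take $r_0=2$.

If $\chi(\bv)=0$, then the condition $\Delta(\bv)>\Delta_X$ is equivalent to $(\nu(\bv)-K_X/2)^2>0$. It forces $\nu(\bv)\cdot F\neq-1$, so by Serre duality we may assume $\nu(\bv)\cdot F>-1$.

\begin{corollary}\label{cor-WBN}
Suppose $\chi(\bv)=0$, $\Delta(\bv)>\Delta_X$ and $\nu(\bv)\cdot F>-1$. Then $n\bv$ satisfies weak Brill-Noether for all $n\gg0$ if and only if
$$\nu(\bv)\cdot C+\chi(\OO_C)\geq0\quad\mbox{for every admissible divisor } C.$$
\end{corollary}

We also obtain a vanishing theorem of Kodaira type, in which $K_X/2$ takes the place of $K_X$.

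\begin{corollary}\label{cor-nef}
If $\Delta(\bv)>\Delta_X$ and $\nu(\bv)-K_X/2$ is nef, then $n\bv$ satisfies weak Brill-Noether for all $n\gg0$.
\end{corollary}

Now let $X$ be the blowup of $\PP^2$ at $k$ very general points, so that $\Delta_X=(k-1)/8$. The Segre-Harbourne-Gimigliano-Hirschowitz (SHGH) conjecture predicts that $(-1)$-curves explain all unexpected cohomology of line bundles on $X$. Coskun and Huizenga propose a higher rank version: weak Brill-Noether should hold when $\chi(\bv)=0$ and $c_1(\bv)$ is nef \cite[Conjecture 1.7]{CH}. Condition (1) below is the {\em $(-1)$-curves conjecture}, a consequence of SHGH which is also open.

\begin{theorem}\label{thmSHGH}
Let $X$ be the blowup of $\PP^2$ at $k\geq1$ very general points. The following are equivalent.
\begin{enumerate}
\item Every integral curve on $X$ with negative self-intersection is a $(-1)$-curve.
\item Whenever $\chi(\bv)=0$, $\Delta(\bv)>(k-1)/8$, $\nu(\bv)\cdot F>-1$ and $\nu(\bv)\cdot E\geq-1$ for all $(-1)$-curves $E$, the character $n\bv$ satisfies weak Brill-Noether for all $n\gg0$.
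\end{enumerate}
\end{theorem}

Hence, for large multiples of characters with $\Delta>(k-1)/8$, the conjecture of Coskun and Huizenga follows from the $(-1)$-curves conjecture. When the multiplicities are equal, the recent proof of Nagata's conjecture \cite{OpenAI} gives an unconditional result (Corollary \ref{cor-Nagata}).

Our last theorem decides when the general sheaf is globally generated, apart from the cases where equality holds in (\ref{eq-gg}). For $\PP^2$ and Hirzebruch surfaces, this problem is solved in all ranks in \cite{CH2}.

\begin{theorem}\label{thmGG}
Let $X$ be a birationally ruled surface. Suppose $\Delta(\bv)>\Delta_X+\frac18$ and $\nu(\bv)\cdot F>-1$. If
\begin{equation}\label{eq-gg}
\chi(\bv)-r(\bv)>0\quad\mbox{and}\quad\chi(\bv)-r(\bv)>\chi(\bv(-C))
\end{equation}
for every admissible $C\neq0$, then for all $n\gg0$ the general sheaf in $\cP(n\bv)$ is globally generated and has no higher cohomology. Conversely, if the general sheaf in $\cP(n\bv)$ is globally generated for all $n\gg0$, then (\ref{eq-gg}) holds with $\geq$ in place of $>$.
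\end{theorem}

The proofs combine two techniques. We regard a section of $V$ as a map $V^*\to\OO_X$ and factor it through a quotient $A$ of $V^*$. The sheaf $A$ is the image of the map in a tilt of the category of coherent sheaves, and it can have rank greater than one. Tilts are also used by Coskun, Nuer and Yoshioka \cite{CNY} to study weak Brill-Noether on K3 surfaces.

The first technique is a dimension count. We show that the sheaves $A$ lie in a bounded family that does not depend on the rank of $V$. It follows that $h^0(X,V)$ is at most the largest value of $\chi(V\otimes A)$ plus a constant. This step is modeled on Crawley-Boevey's work on general representations of quivers \cite{CB}. Compare also Faltings's criterion for semistability on curves \cite{Faltings}.

The second technique shows that $\chi(V\otimes A)$ is largest when $A=\OO_X(-C)$. When $\Delta(\bv)>\Delta_X$, the function $-\chi(\bv\otimes -)/r(\bv)$ is the real part of the central charge of a divisorial Bridgeland stability condition. Arcara and Miles \cite{AM} conjectured that for these stability conditions a line bundle is unstable only if a negative divisor destabilizes it. M\"akel\"a \cite{Makela} proved this for effective divisors by combining the Bogomolov inequality with an estimate for ordered partial sums in a Lorentzian space. We use that strategy to prove the quantitative statement we need. Our arguments involve only sheaves and do not use Bridgeland stability.

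\subsection*{The organization of the paper}
In \S\ref{secPrelim}, we recall facts about ruled surfaces and construct prioritary sheaves with uniform properties. In \S\ref{secPairs}, we bound $\chi(V\otimes A)$. In \S\ref{secCount}, we carry out the dimension count and prove Theorem \ref{thmMain}. In \S\ref{secApplications}, we derive the consequences for weak Brill-Noether and show that the hypotheses are needed. In \S\ref{secGG}, we prove Theorem \ref{thmGG}.

\section{Preliminaries}\label{secPrelim}

In this section, we fix notation and collect the facts about surfaces and sheaves that we use. Our general reference for sheaves is \cite{HL}.

\subsection*{Birationally ruled surfaces}
The surface $X$ is obtained from a $\PP^1$-bundle over a curve of genus $g$ by $\rho-2$ successive blowups. Let $E_1,\dots,E_{\rho-2}$ be the total transforms of the exceptional curves. Let $\sigma$ be the pullback of the class of a section, plus a multiple of $F$ chosen so that $\sigma^2\geq0$. Then $\sigma,F,E_1,\dots,E_{\rho-2}$ is a basis of the N\'eron-Severi group. We have $\sigma\cdot F=1$, $F^2=0$ and $E_i^2=-1$, and each $E_i$ is orthogonal to the other basis elements. Since $\chi(\OO_X)=1-g$ and $K_X^2=8(1-g)-(\rho-2)$, we have
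$$\Delta_X=\chi(\OO_X)-\frac{K_X^2}{8}.$$

It is convenient to use the coordinates
$$\lambda(\bv)=\nu(\bv)-\frac{K_X}{2},\qquad s(\bv)=\Delta(\bv)-\Delta_X.$$
Then $\lambda(\bv^D)=-\lambda(\bv)$, and an effective divisor $C$ is admissible if and only if $(\lambda(\bv)-C)\cdot F>0$. The Riemann-Roch Theorem gives
\begin{equation}\label{eq-RR}
\chi(\bv(-C))=r(\bv)\left(\frac{(\lambda(\bv)-C)^2}{2}-s(\bv)\right).
\end{equation}

Let $\Pos\subset N^1(X)_\RR$ be the component of $\{x: x^2>0\}$ that contains the ample classes. Its closure contains the nef classes. By the Hodge Index Theorem, if $x\in\Pos$ and $y\neq0$ lies in the closure of $\Pos$, then
$$x\cdot y>0\qquad\mbox{and}\qquad (x\cdot y)^2\geq x^2y^2.$$
In particular, $x\in\Pos$ if and only if $x^2>0$ and $x\cdot F>0$. Suppose $s(\bv)\geq0$. By (\ref{eq-RR}), to compute $e(\bv)$ it suffices to consider the effective divisors $C$ with $\lambda(\bv)-C\in\Pos$.

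Given $\lambda\in N^1(X)_\RR$, we call an effective divisor $C$ {\em optimal} for $\lambda$ if $\lambda-C\in\Pos$ and $(\lambda-C)^2$ is maximal subject to this condition.

\begin{lemma}\label{lem-optimal}
The effective divisors $C$ with $\lambda-C\in\Pos$ lie in finitely many numerical classes. Every component of an optimal divisor has negative self-intersection, and there are only finitely many optimal divisors.
\end{lemma}

\begin{proof}
For an ample $H$, we have $C\cdot H<\lambda\cdot H$, which gives the first statement. If a component $\Gamma$ of $C$ has $\Gamma^2\geq0$, then $\Gamma$ is nef. Hence, $\lambda-C+\Gamma$ lies in $\Pos$ and has larger square than $\lambda-C$, so $C$ is not optimal. Finally, an integral curve of negative self-intersection is determined by its numerical class, so there are only finitely many such curves of bounded degree.
\end{proof}

\subsection*{Prioritary sheaves}
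A torsion-free sheaf $V$ is {\em $F$-prioritary} if $\Ext^2(V,V(-F'))=0$ for every fiber $F'$. This is an open condition. A bundle on $\PP^1$ is {\em balanced} if the degrees of its summands differ by at most one.

\begin{theorem}[Walter {\cite[Proposition 2 and Lemma 4]{Walter}}]\label{thm-Walter}
Suppose $r(\bv)\geq2$ and $\cP(\bv)$ is nonempty. Then $\cP(\bv)$ is smooth and irreducible. Its general member is locally free and has balanced restriction to a general fiber.
\end{theorem}

The last sentence follows from Walter's Lemma 4, by which restriction to a component $\Gamma\cong\PP^1$ of any fiber is a smooth morphism from $\cP(\bv)$ to the stack of coherent sheaves on $\Gamma$. In that stack, balanced bundles are dense and sheaves with torsion have codimension $r(\bv)\geq2$, while the curves $\Gamma$ vary in a one-dimensional family.

We will use elementary modifications as in \cite[Lemma 4.2]{CH}, whose proof applies to any birationally ruled surface. If $V$ is prioritary and $V'$ is the kernel of a general surjection $V\to\OO_p$ at a general point $p$, then $V'$ is prioritary and
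\begin{equation}\label{eq-elementary}
\Delta(V')=\Delta(V)+\frac{1}{\rk V},\qquad h^0(X,V')=\max(0,h^0(X,V)-1).
\end{equation}

The next lemma is the source of all our bounds that are independent of the rank. Like the constructions in \cite[\S4]{CH}, it starts from a direct sum of line bundles.

\begin{lemma}\label{lem-sums}
Fix a bounded set of pairs $(\nu,\Delta)$ with $\Delta\geq\Delta_X$. There is a finite set $\cS$ of torsion-free sheaves of rank one with the following property. If $(\nu(\bv),\Delta(\bv))$ lies in the given set, then $\cP(\bv)$ contains a direct sum of members of $\cS$, each of which has degree $\lfloor\nu(\bv)\cdot F\rfloor$ or $\lceil\nu(\bv)\cdot F\rceil$ on $F$.
\end{lemma}

\begin{proof}
Write $\nu=\nu(\bv)$ in the basis $\sigma,F,E_1,\dots,E_{\rho-2}$ and let $r=r(\bv)$. For $0\leq i<r$, let $M_i$ be the integral class obtained by replacing each coordinate $x$ of $\nu$ with $\lfloor x+i/r\rfloor$. Since $rx$ is an integer, $\sum M_i=r\nu$. Write
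$$M_i-\nu=a_i\sigma+b_iF+\sum_l c_{il}E_l.$$
The sequences $(a_i)$ and $(b_i)$ are nondecreasing and have sum zero, so $\sum a_ib_i\geq0$ by Chebyshev's sum inequality. For each $l$, the numbers $c_{il}$ have sum zero and lie in an interval of length one, so $\sum_i c_{il}^2\leq r/4$. Choose one line bundle in each numerical class. Then
$$\Delta\Big(\bigoplus_i\OO_X(M_i)\Big)=-\frac{1}{2r}\sum_i(M_i-\nu)^2\leq\frac{\rho-2}{8}\leq\Delta(\bv).$$
Hence, $\bv$ is the character of $\bigoplus I_{Z_i}(M_i)$ for zero-dimensional schemes $Z_i$ whose total length is at most a constant times $r$. We fix one scheme of each length and distribute the total length as evenly as possible. Then only finitely many sheaves $I_{Z_i}(M_i)$ occur as $\bv$ varies.

The degrees of two summands $S,S'$ on $F$ differ by at most one, and $(K_X+F)\cdot F=-2$. Therefore, $\Hom(S',S(K_X+F'))=0$ for every fiber $F'$. By Serre duality, the direct sum is prioritary.
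\end{proof}

\subsection*{Slopes}
Given an ample divisor $H$, the slope of a nonzero torsion-free sheaf $Q$ is $\mu(Q)=\nu(Q)\cdot H$. We write $\mu_{\max}(Q)$ and $\mu_{\min}(Q)$ for the largest and smallest slopes of its Harder-Narasimhan factors. For the zero sheaf, these are $-\infty$ and $+\infty$, respectively. If $\mu_{\min}(Q)>\mu_{\max}(Q')$, then $\Hom(Q,Q')=0$. Upper bounds on $\mu_{\max}$ and lower bounds on $\mu_{\min}$ are open conditions in flat families \cite[\S2.3]{HL}. The Bogomolov inequality states that $\Delta(Q)\geq0$ if $Q$ is slope semistable \cite[Theorem 3.4.1]{HL}.

\section{Maps to the structure sheaf}\label{secPairs}

In this section, we bound the Euler characteristics of certain sheaves that map to $\OO_X$. The argument follows the strategy of \cite{Makela}.

\begin{notation}\label{not-theta}
Fix $\lambda\in N^1(X)_\RR$, a real number $s>0$, an ample divisor $H$ and a real number $\beta$ such that
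\begin{equation}\label{eq-window}
(\beta+\lambda\cdot H)^2<2sH^2.
\end{equation}
Define an additive function on sheaves by
$$\theta(Q)=\ch_2(Q)+c_1(Q)\cdot\lambda+\rk(Q)\left(\frac{\lambda^2}{2}-s\right).$$
If $(\lambda,s)=(\lambda(\bv),s(\bv))$, then $\chi(\bv\otimes Q)=r(\bv)\theta(Q)$. When $Q$ has positive rank,
\begin{equation}\label{eq-theta}
\theta(Q)=\rk(Q)\left(\frac{(\lambda+\nu(Q))^2}{2}-s-\Delta(Q)\right).
\end{equation}
\end{notation}

\begin{definition}
A {\em $\beta$-pair} $(A,\iota)$ consists of a nonzero torsion-free sheaf $A$ and a map $\iota:A\to\OO_X$ such that
$$\mu_{\min}(A)>\beta\qquad\mbox{and}\qquad\mu_{\max}(\ker\iota)\leq\beta.$$
\end{definition}

The map $\iota$ is necessarily nonzero. Its image has the form $I_Z(-C)$ for an effective divisor $C$ and a zero-dimensional scheme $Z$.

\begin{lemma}\label{lem-sign}
Let $Q$ be a slope semistable torsion-free sheaf with $\theta(Q)\geq0$, and let $x=\lambda+\nu(Q)$. If $\mu(Q)>\beta$, then $x\in\Pos$. If $\mu(Q)\leq\beta$, then $-x\in\Pos$.
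\end{lemma}

\begin{proof}
By (\ref{eq-theta}) and the Bogomolov inequality, $x^2\geq2s$. By the Hodge Index Theorem, $(x\cdot H)^2\geq2sH^2$. Hence, $|x\cdot H|>|\beta+\lambda\cdot H|$ by (\ref{eq-window}). It follows that $x\cdot H$ has the same sign as $x\cdot H-(\beta+\lambda\cdot H)=\mu(Q)-\beta$.
\end{proof}

\begin{lemma}\label{lem-Lorentz}
Let $x_1,\dots,x_l\in N^1(X)_\RR$ satisfy $0<x_1\cdot H\leq\dots\leq x_l\cdot H$. Let $n_1,\dots,n_l$ be positive integers with sum $n$. Let $\theta_1,\dots,\theta_l$ be real numbers such that, for all $i$,
$$\theta_i\leq n_i\left(\frac{x_i^2}{2}-s\right)\qquad\mbox{and}\qquad\Theta_i:=\theta_1+\dots+\theta_i\geq0.$$
Then $y=\sum n_ix_i$ lies in $\Pos$ and $y^2/2\geq\Theta_l+sn^2$.
\end{lemma}

\begin{proof}
Write $x_i=t_iH/\sqrt{H^2}+u_i$ with $u_i\in H^\perp$. The formula $|u|^2=-u^2$ defines a Euclidean norm on $H^\perp$. Set $t=\sum n_it_i$ and $u=\sum n_iu_i$, so that $y^2=t^2-|u|^2$. Summation by parts gives
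$$\sum_{i=1}^l\frac{\theta_i}{t_i}=\sum_{i=1}^{l-1}\Theta_i\left(\frac1{t_i}-\frac1{t_{i+1}}\right)+\frac{\Theta_l}{t_l}\geq\frac{\Theta_l}{t}.$$
On the other hand, by the hypothesis and the Cauchy-Schwarz inequality,
$$2\sum_i\frac{\theta_i}{t_i}\leq t-\sum_i\frac{n_i(|u_i|^2+2s)}{t_i}\leq t-\frac{|u|^2+2sn^2}{t}.$$
Therefore, $2\Theta_l\leq y^2-2sn^2$. In particular, $y^2>0$. Since $t>0$, we have $y\in\Pos$.
\end{proof}

\begin{proposition}\label{prop-pairs}
Let $(A,\iota)$ be a $\beta$-pair with image $I_Z(-C)$, and suppose $\theta(A)\geq0$. Then one of the following holds.
\begin{enumerate}
\item The sheaf $A$ has rank one, $\lambda-C\in\Pos$, and
$$\theta(A)=\theta(\OO_X(-C))-\length(Z).$$
\item There is a $\beta$-pair $(A',\iota')$ with $\rk A'<\rk A$, $\iota'(A')\subset\iota(A)$ and $\theta(A')>\theta(A)$.
\item We have $\lambda-C\in\Pos$ and $\theta(A)\leq\theta(\OO_X(-C))-8s$.
\end{enumerate}
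\end{proposition}

\begin{proof}
Let $n=\rk A$ and $G=\ker\iota$. If $n=1$, then $A\cong I_Z(-C)$ and (1) follows from Lemma \ref{lem-sign}. Assume $n\geq2$ and that (2) fails. Consider the Harder-Narasimhan filtrations
$$0=A_0\subset A_1\subset\dots\subset A_l=A,\qquad 0=G_0\subset G_1\subset\dots\subset G_{l'}=G.$$
For $0<i<l$, the restriction of $\iota$ to $A_i$ is a $\beta$-pair of smaller rank. For $0<i\leq l'$, so is the induced map $A/G_i\to\OO_X$. Since (2) fails and $\theta(A)\geq0$, we conclude that
$$\theta(A/A_i)\geq0\quad(0\leq i<l)\qquad\mbox{and}\qquad\theta(G_i)\geq0\quad(0<i\leq l').$$

By Lemma \ref{lem-sign} applied to $A/A_{l-1}$, every Harder-Narasimhan factor $Q$ of $A$ satisfies $(\lambda+\nu(Q))\cdot H>0$. List these factors in order of increasing slope. By (\ref{eq-theta}) and the Bogomolov inequality, Lemma \ref{lem-Lorentz} applies to the classes $\lambda+\nu(Q)$, the integers $\rk Q$ and the numbers $\theta(Q)$. It shows that
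$$y=c_1(A)+n\lambda\in\Pos\qquad\mbox{and}\qquad y^2/2\geq\theta(A)+sn^2.$$
Similarly, by Lemma \ref{lem-sign} applied to $G_1$, every factor $Q$ of $G$ satisfies $(\lambda+\nu(Q))\cdot H<0$. List these in order of decreasing slope and apply Lemma \ref{lem-Lorentz} to the classes $-\lambda-\nu(Q)$. We obtain
$$z=-c_1(G)-(n-1)\lambda\in\Pos\qquad\mbox{and}\qquad z^2/2\geq s(n-1)^2.$$
Since $y+z=\lambda-C$, this class lies in $\Pos$. By the Hodge Index Theorem, $y\cdot z\geq2sn(n-1)$. Therefore,
$$\theta(\OO_X(-C))=\frac{(y+z)^2}{2}-s\geq\theta(A)+s(2n-1)^2-s\geq\theta(A)+8s,$$
and (3) holds.
\end{proof}

Set
$$\theta_{\max}=\max\big(\{0\}\cup\{\theta(\OO_X(-C)): C\mbox{ effective},\ \lambda-C\in\Pos\}\big).$$

\begin{corollary}\label{cor-pairs}
Every $\beta$-pair $(A,\iota)$ satisfies $\theta(A)\leq\theta_{\max}$. If equality holds, then $\iota$ is an isomorphism onto $\OO_X(-C)$ for a divisor $C$ that is optimal for $\lambda$.
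\end{corollary}

\begin{proof}
We argue by induction on the rank. Suppose $\theta(A)\geq\theta_{\max}$. Case (2) of Proposition \ref{prop-pairs} is impossible by induction, and case (3) is impossible since $s>0$. In case (1), the scheme $Z$ must be empty and $\theta(\OO_X(-C))=\theta_{\max}$, so $C$ is optimal.
\end{proof}

\section{The cohomology of the general sheaf}\label{secCount}

In this section, we prove Theorem \ref{thmMain}. The proof is by contradiction, so we study a sequence of characters of unbounded rank.

\begin{notation}\label{not-sequence}
Let $\bv_j$ be a sequence of characters with $s(\bv_j)>0$ whose ranks $r_j\geq2$ tend to infinity. Assume that $(\lambda(\bv_j),s(\bv_j))$ converges to a pair $(\lambda,s)$ with $s>0$. Let $\theta$ be the function associated to $(\lambda,s)$ in Notation \ref{not-theta}. For every fixed character $\alpha$, we have
\begin{equation}\label{eq-limit}
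\lim_{j\to\infty}\frac{\chi(\bv_j\otimes\alpha)}{r_j}=\theta(\alpha).
\end{equation}
\end{notation}

Duality identifies the dense open substacks of vector bundles in $\cP(\bv_j)$ and $\cP(\bv_j^*)$. We work with $W=V^*$, so that $H^0(X,V)=\Hom(W,\OO_X)$.

\subsection{A bounded family of quotients}
We first choose a polarization close to the fiber class.

\begin{lemma}\label{lem-polarization}
After passing to a subsequence, there are an ample divisor $H$, a real number $\beta$ satisfying (\ref{eq-window}) and an integer $m$ such that, for every $j$, the general $W\in\cP(\bv_j^*)$ is a vector bundle with the following properties:
\begin{enumerate}
\item[(W1)] $\mu_{\min}(W)\geq\beta+1$,
\item[(W2)] $\mu_{\max}(W(K_X))\leq\beta$, and
\item[(W3)] $W(mH)$ is globally generated.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that there is an integer $a$ with $a\leq\nu(\bv_j^*)\cdot F\leq a+1$ for all $j$. Then $a-1\leq-\lambda\cdot F\leq a$. By Lemma \ref{lem-sums}, each $\cP(\bv_j^*)$ contains a direct sum $W_j$ of members of one finite set $\cS$, all of degree $a$ or $a+1$ on $F$.

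Fix an ample divisor $H_0$. Choose $c\geq1$ larger than $|K_X\cdot H_0|$, $|\lambda\cdot H_0|$ and $|c_1(S)\cdot H_0|$ for all $S\in\cS$. Let $H=H_0+bF$, where the integer $b\geq4c$ is so large that $2sH^2>9c^2$. Then
$$\mu_{\min}(W_j)\geq ba-c,\qquad\mu_{\max}(W_j(K_X))\leq b(a-1)+2c,$$
and $-\lambda\cdot H$ lies in the interval $[b(a-1)-c,\ ba+c]$. Let $\beta$ be the point of $[b(a-1)+2c,\ ba-2c]$ closest to $-\lambda\cdot H$. Then $|\beta+\lambda\cdot H|\leq3c$, so (\ref{eq-window}) holds. Moreover, $W_j$ satisfies (W1) and (W2).

Choose $m$ such that $S(mH)$ is globally generated and has no higher cohomology for all $S\in\cS$. The same is then true of $W_j(mH)$. All these conditions on $W_j$ are open, so the lemma follows from Theorem \ref{thm-Walter}.
\end{proof}

We fix $H$, $\beta$ and $m$ as in the lemma. Let $W$ be a vector bundle of any rank satisfying (W1)--(W3), and let $\phi:W\to\OO_X$ be nonzero. Let $N_\phi\subset\ker\phi$ be the term of the Harder-Narasimhan filtration of $\ker\phi$ for which
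$$\mu_{\min}(N_\phi)>\beta\geq\mu_{\max}(\ker\phi/N_\phi).$$
Set $A_\phi=W/N_\phi$, and let $\iota_\phi:A_\phi\to\OO_X$ be the induced map.

\begin{lemma}\label{lem-bounded}
The pair $(A_\phi,\iota_\phi)$ is a $\beta$-pair, and
$$\Ext^2(W,N_\phi)=\Ext^2(W,A_\phi)=0.$$
As $W$ ranges over all bundles satisfying (W1)--(W3) and $\phi$ over all nonzero maps, the sheaves $A_\phi$ form a bounded family.
\end{lemma}

\begin{proof}
The sheaf $A=A_\phi$ is an extension of an ideal sheaf $I_Z(-C)$ by the torsion-free sheaf $G=\ker\phi/N_\phi$, so it is torsion-free. It is a quotient of $W$, so $\mu_{\min}(A)\geq\beta+1$. Hence, $(A,\iota_\phi)$ is a $\beta$-pair. By (W2), neither $N_\phi$ nor $A$ admits a nonzero map to $W(K_X)$. The vanishing of $\Ext^2$ follows from Serre duality.

Let $n=\rk A$. Then
$$n(\beta+1)\leq c_1(A)\cdot H=c_1(G)\cdot H-C\cdot H\leq(n-1)\beta.$$
Thus $n\leq-\beta$, and the degree of $A$ is bounded. Since $\mu_{\min}(A)$ is bounded below, $\mu_{\max}(A)$ is bounded above. The Le Potier-Simpson estimate \cite[Theorem 3.3.1]{HL} bounds the number of sections of a torsion-free sheaf in terms of its rank and $\mu_{\max}$. Hence, $h^0(X,A(mH))\leq q$ for a constant $q$. By (W3), every $A$ is a quotient of $\OO_X(-mH)^{\oplus q}$. By Grothendieck's Lemma \cite[Lemma 1.7.9]{HL}, the torsion-free quotients of a fixed sheaf with slope bounded above form a bounded family.
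\end{proof}

Let $\Lambda$ be the finite set of characters of the sheaves $A_\phi$. It does not depend on $j$.

\subsection{The dimension count}
For each $j$, choose a smooth irreducible variety $T=T_j$ with a smooth morphism to $\cP(\bv_j^*)$. It parameterizes sheaves $W_t$, and the Kodaira-Spencer maps
$$\kappa:T_tT\to\Ext^1(W_t,W_t)$$
are surjective. We shrink $T$ so that every $W_t$ is a vector bundle satisfying (W1)--(W3) and $\hom(W_t,\OO_X)$ is equal to its generic value $h_j$. The pairs $(t,\phi)$ with $\phi\in\Hom(W_t,\OO_X)$ then form a vector bundle $\bH$ over $T$, and
$$\dim\bH=\dim T+h_j.$$
By the dimension of a subset, we mean the dimension of its closure.

\begin{proposition}\label{prop-count}
There is a constant $c_0$, independent of $j$, such that the following hold.
\begin{enumerate}
\item For $\alpha\in\Lambda$, the set of $(t,\phi)\in\bH$ with $\phi\neq0$ and $\ch(A_\phi)=\alpha$ has dimension at most $\dim T+\chi(\bv_j\otimes\alpha)+c_0$.
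\item For an effective divisor $C$, the set of $(t,\phi)\in\bH$ such that $\phi\neq0$ and $\iota_\phi$ is an isomorphism onto the ideal sheaf of $C$ has dimension at most $\dim T+\chi(\bv_j(-C))$.
\end{enumerate}
\end{proposition}

\begin{proof}
First fix a sheaf $A$. The pairs $(t,\psi)$ with $\psi\in\Hom(W_t,A)$ are parameterized by a scheme of finite type over $T$. Let $Y_A$ be the open subscheme where $\psi$ is surjective and $\Ext^2(W_t,\ker\psi)=\Ext^2(W_t,A)=0$. The map $\psi$ extends to the first order deformation given by $\tau\in T_tT$ if and only if $\psi_*\kappa(\tau)=0$. We thus have an exact sequence
$$0\longrightarrow\Hom(W_t,A)\longrightarrow T_{(t,\psi)}Y_A\longrightarrow T_tT\xrightarrow{\ \psi_*\kappa\ }\Ext^1(W_t,A).$$
The last map is surjective, because $\kappa$ is surjective and $\Ext^2(W_t,\ker\psi)=0$. Since $\Ext^2(W_t,A)=0$, we conclude that if $Y_A$ is nonempty, then
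\begin{equation}\label{eq-YA}
\dim Y_A\leq\dim T+\chi(W_t,A)=\dim T+\chi(\bv_j\otimes A).
\end{equation}
By Lemma \ref{lem-bounded}, the set in (2) lies in the image of $Y_{\OO_X(-C)}$ under composition with $\OO_X(-C)\to\OO_X$. This proves (2).

By Lemma \ref{lem-bounded}, for each $\alpha\in\Lambda$ there is a scheme $U_\alpha$ of finite type parameterizing a flat family of sheaves $A_u$ of character $\alpha$, together with maps $\iota_u:A_u\to\OO_X$, in which every pair $(A_\phi,\iota_\phi)$ of character $\alpha$ occurs. These schemes do not depend on $j$. Let $c_0$ be an upper bound for their dimensions. The schemes $Y_{A_u}$ are the fibers of a scheme $Y$ of finite type over $U_\alpha$. By (\ref{eq-YA}),
$$\dim Y\leq\dim T+\chi(\bv_j\otimes\alpha)+c_0.$$
The set in (1) lies in the image of the morphism $Y\to\bH$ sending $(u,t,\psi)$ to $(t,\iota_u\circ\psi)$. This proves (1).
\end{proof}

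\begin{proof}[Proof of Theorem \ref{thmMain}]
The stack $\cP(\bv)$ is nonempty by Lemma \ref{lem-sums}.

\smallskip\noindent\emph{Step 1: Reductions.} By Serre duality, the formula for $h^2$ follows from the formula for $h^0$ applied to the bounded set $K_X-\Sigma$. The Euler characteristic then determines $h^1$. By Proposition \ref{prop-lower}, it remains to prove that $h^0(X,V)\leq e(\bv)$. An elementary modification replaces $e(\bv)$ by $\max(0,e(\bv)-1)$. Hence, by (\ref{eq-elementary}) and semicontinuity, it suffices to treat characters with $\epsilon\leq s(\bv)\leq\epsilon+1$.

If no $r_0$ exists, then by compactness there is a sequence $\bv_j$ as in Notation \ref{not-sequence} with $h_j>e(\bv_j)$ for all $j$. We pass to the subsequence given by Lemma \ref{lem-polarization}. We will show that, for $j\gg0$, the variety $\bH$ is a finite union of sets of dimension at most $\dim T+e(\bv_j)$. This contradicts $\dim\bH=\dim T+h_j$. The zero section is one such set, since $e(\bv_j)\geq0$. By Corollary \ref{cor-pairs}, every nonzero $\phi$ satisfies $\theta(A_\phi)\leq\theta_{\max}$.

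\smallskip\noindent\emph{Step 2: The maps with $\theta(A_\phi)=\theta_{\max}$.} By Corollary \ref{cor-pairs}, the map $\iota_\phi$ is an isomorphism onto $\OO_X(-C)$, where $C$ is optimal for $\lambda$. By Lemma \ref{lem-optimal}, there are finitely many such divisors. Each satisfies $(\lambda-C)\cdot F>0$, so it is admissible for $\bv_j$ when $j\gg0$. Then $\chi(\bv_j(-C))\leq e(\bv_j)$, and Proposition \ref{prop-count}(2) gives the required bound.

\smallskip\noindent\emph{Step 3: The maps with $\theta(A_\phi)<\theta_{\max}$.} We claim that
$$\liminf_{j\to\infty} \frac{e(\bv_j)}{r_j}\geq\theta_{\max}.$$
This is clear if $\theta_{\max}=0$. Otherwise, it follows from (\ref{eq-limit}), since an optimal divisor is admissible for $j\gg0$. Now let $\alpha\in\Lambda$ satisfy $\theta(\alpha)<\theta_{\max}$. Since $r_j\to\infty$, the claim and (\ref{eq-limit}) imply
$$\chi(\bv_j\otimes\alpha)+c_0\leq e(\bv_j)\qquad\mbox{for } j\gg0.$$
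As $\Lambda$ is finite, Proposition \ref{prop-count}(1) gives the required bound. This completes the proof.
\end{proof}

\section{Weak Brill-Noether}\label{secApplications}

In this section, we evaluate $e(\bv)$ in several cases and then discuss the hypotheses of Theorem \ref{thmMain}. Note that $e(n\bv)=ne(\bv)$. Note also that if $\lambda(\bv)\cdot F\geq0$, then no divisor is admissible for $\bv^D$, so $e(\bv^D)=0$.

\subsection{Arbitrary ruled surfaces}

\begin{proof}[Proof of Corollary \ref{cor-WBN}]
By Theorem \ref{thmMain}, the character $n\bv$ satisfies weak Brill-Noether for $n\gg0$ if and only if $e(\bv)=0$. Since $\chi(\bv)=0$, we have
$$\chi(\bv(-C))=-r(\bv)\big(\nu(\bv)\cdot C+\chi(\OO_C)\big),$$
and the corollary follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-nef}]
Since $\lambda=\lambda(\bv)$ is nef, $e(\bv^D)=0$. Let $C$ be effective with $x=\lambda-C\in\Pos$. Then $\lambda\neq0$, and
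$$\lambda^2\geq\lambda^2-\lambda\cdot C=\lambda\cdot x>0.$$
By the Hodge Index Theorem, $(\lambda^2)^2\geq(\lambda\cdot x)^2\geq\lambda^2x^2$. Hence, $\lambda\in\Pos$ and $x^2\leq\lambda^2$. By (\ref{eq-RR}), we conclude that $e(\bv)=\max(0,\chi(\bv))$. Now apply Theorem \ref{thmMain}.
\end{proof}

\subsection{Applications to blowups of $\PP^2$}
Let $X$ be the blowup of $\PP^2$ at $k$ distinct points. For the rest of this section, $L$ denotes the pullback of a line, $E_1,\dots,E_k$ denote the exceptional curves, and $F=L-E_1$.

\begin{proof}[Proof of Theorem \ref{thmSHGH}]
Assume (1), and let $\bv$ be as in (2). Then $\lambda=\lambda(\bv)$ lies in $\Pos$, and $\lambda\cdot E\geq-\frac12$ for every $(-1)$-curve $E$. By Theorem \ref{thmMain}, it suffices to show that the zero divisor is optimal for $\lambda$.

Let $C$ be an optimal divisor that contains no other optimal divisor, and suppose $C\neq0$. Set $x=\lambda-C$. If $C^2\geq0$, then $C$ lies in the closure of $\Pos$ and $\lambda^2=(x+C)^2>x^2$, which contradicts optimality. Therefore, $C^2<0$, and some component $E$ of $C$ satisfies $C\cdot E\leq-1$. By Lemma \ref{lem-optimal} and (1), $E$ is a $(-1)$-curve. Then
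$$x\cdot E=\lambda\cdot E-C\cdot E\geq\tfrac12.$$
Hence, $(x+E)^2\geq x^2$ and $(x+E)\cdot F>0$. Thus $C-E$ is also optimal, a contradiction.

Conversely, suppose $\Gamma$ is an integral curve with $\Gamma^2<0$ which is not a $(-1)$-curve. Let $H$ be ample and let $x=H+b\Gamma$, where $b$ is a rational number slightly larger than $-(H\cdot\Gamma)/\Gamma^2$. Then $x\in\Pos$ and $x\cdot\Gamma<0$, while $x$ is positive on every other integral curve. For an integer $t\gg0$, choose $\bv$ with $\chi(\bv)=0$ and $\lambda(\bv)=tx$. This character satisfies the hypotheses of (2), and $\Gamma$ is admissible. Since $\nu(\bv)\cdot\Gamma+\chi(\OO_\Gamma)<0$, Corollary \ref{cor-WBN} shows that (2) fails.
\end{proof}

Nagata's conjecture, proved in \cite{OpenAI} (see also \cite{Tevelev}), implies that $\sqrt{k}\,L-\sum E_i$ is nef when the $k\geq10$ points are very general. We use this only in the next corollary.

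\begin{corollary}\label{cor-Nagata}
Let $X$ be the blowup of $\PP^2$ at $k\geq10$ very general points. Suppose
$$\nu(\bv)=\delta L-\alpha\sum_{i=1}^kE_i,\qquad\delta\geq-\frac32,\qquad\alpha\geq-\frac12,\qquad\Delta(\bv)>\frac{k-1}{8}.$$
Then $n\bv$ satisfies weak Brill-Noether for all $n\gg0$.
\end{corollary}

\begin{proof}
We have $\lambda=\lambda(\bv)=(\delta+\frac32)L-(\alpha+\frac12)\sum E_i$. Let $N=\sqrt k\,L-\sum E_i$. If $\lambda\cdot N\geq0$, then $\lambda$ is a nonnegative combination of $L$ and $N$, and Corollary \ref{cor-nef} applies. If $\lambda\cdot N<0$, then every effective $C$ satisfies $(\lambda-C)\cdot N<0$ and $(-\lambda-C)\cdot L\leq0$. Hence, neither $\lambda-C$ nor $-\lambda-C$ lies in $\Pos$. Thus $e(\bv)=e(\bv^D)=0$, and Theorem \ref{thmMain} shows that only $H^1$ can be nonzero.
\end{proof}

The following example shows that $\Delta_X$ is the best possible bound in both Theorem \ref{thmMain} and Corollary \ref{cor-nef}.

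\begin{example}\label{ex-sharp}
Let $d\geq3$ be odd. Blow up the $d^2$ base points of a general pencil of plane curves of degree $d$, and then $l\geq0$ further points of the plane. Let $E'$ be the sum of the last $l$ exceptional curves. The pencil defines a morphism $f:X\to\PP^1$ with fiber class $\Phi=dL-\sum_{i\leq d^2}E_i$, and $\Delta_X=(d^2+l-1)/8$. The bundle
$$\OO_X\left(\tfrac{d-3}{2}L\right)\oplus\OO_X\left(\tfrac{d-3}{2}L+E'\right)$$
is prioritary and has $\lambda=\Phi/2$ and $\Delta=l/8$. Fix any rational $\Delta$ with $l/8\leq\Delta<\Delta_X$. Taking direct sums and elementary modifications, we find $\bv$ with $\lambda(\bv)=\Phi/2$, $\Delta(\bv)=\Delta$ and $\cP(\bv)$ nonempty. What follows applies equally to every multiple of $\bv$.

By (\ref{eq-RR}), the number $\chi=\chi(\bv(j\Phi))=r(\bv)(\Delta_X-\Delta)$ is positive and independent of $j$. For $j\geq0$, the class $\lambda(\bv(j\Phi))=(j+\frac12)\Phi$ is nef. No class $(j+\frac12)\Phi-C$ with $C$ effective lies in $\Pos$, since its degree on $\Phi$ is nonpositive. Hence, $e(\bv(j\Phi))=\chi$.

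Let $V\in\cP(\bv)$ be general. Then $h^0(X,V)\geq\chi$. On the other hand, $V(-\Phi)$ has no sections, because its restriction to a general $F$ is balanced of slope $-(d+1)/2$. Therefore, $f_*V$ has $\OO_{\PP^1}^{\oplus\chi}$ as a direct summand, and
$$h^0(X,V(j\Phi))\geq(j+1)\chi>e(\bv(j\Phi))\qquad\mbox{for } j\geq1.$$

Taking $d=3$ gives an example for every $\rho\geq10$. The failure also occurs for stable sheaves. If $l=0$, $d\geq5$ and $1<\Delta<\Delta_X$, we can take $\bv$ to be the character of the pullback of a slope stable bundle on $\PP^2$ \cite{DLP}. This pullback is slope stable for $L-\eta\sum E_i$ when $\eta>0$ is small.
\end{example}

\begin{example}\label{ex-rankone}
Some lower bound on the rank is also necessary. Let $X$ be the blowup of the base points of a general pencil of degree $d\geq4$, and let $D=(2d-3)L-\sum E_i$. The Koszul resolution of the base scheme gives $h^1(X,\OO_X(D))=1$ and $h^2(X,\OO_X(D))=0$, and it shows that $\chi(\OO_X(D))>0$. If $Z$ has length $\chi(\OO_X(D))$, then $I_Z(D)$ has Euler characteristic zero and a nonzero section. However,
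$$D-\frac{K_X}{2}=\frac32\Phi+\frac{d-3}{2}L$$
is nef and has positive square. Hence, the character $\bv$ of $I_Z(D)$ has $\Delta(\bv)>\Delta_X$ and $e(\bv)=0$.
\end{example}

\section{Global generation}\label{secGG}

In this section, we prove Theorem \ref{thmGG}. We need $H^1(X,V\otimes I_p)$ to vanish for all points $p\in X$ at once, so we refine the dimension count of \S\ref{secCount}.

\begin{proof}[Proof of Theorem \ref{thmGG}]
We begin with the converse. Let $n\gg0$ and let $V\in\cP(n\bv)$ be general and globally generated. Then $h^0(X,V)\geq\rk V$. If $C\neq0$ is admissible and $p\in C$, then Proposition \ref{prop-lower} gives
$$\chi(V(-C))\leq h^0(X,V(-C))\leq h^0(X,V\otimes I_p)=h^0(X,V)-\rk V.$$
By Theorem \ref{thmMain}, $h^0(X,V)=e(n\bv)$. The maximum defining $e(n\bv)$ must therefore be attained at $C=0$. Hence, $h^0(X,V)=\chi(V)$, and the weak inequalities follow.

Now assume (\ref{eq-gg}). By Proposition \ref{prop-lower}, the general $V\in\cP(n\bv)$ has $H^2(X,V)=0$. It suffices to show that for $n\gg0$ it satisfies $H^1(X,V\otimes I_p)=0$ for every $p\in X$. Suppose this fails for a sequence $\bv_j=n_j\bv$ with $n_j\to\infty$. We use the notation of \S\ref{secCount}, with $\lambda=\lambda(\bv)$ and $s=s(\bv)>\frac18$. We shrink $T$ so that $\Ext^2(W_t,\OO_X)=0$ for all $t$. Set
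$$\theta_1=\theta(I_p)=\theta(\OO_X)-1.$$
By (\ref{eq-gg}), we have $\theta_1>0$, and $\theta(\OO_X(-C))<\theta_1$ for every effective $C\neq0$ with $\lambda-C\in\Pos$.

\smallskip\noindent\emph{Step 1: Pairs that are not surjective.} Let $(A,\iota)$ be a $\beta$-pair with $\iota$ not surjective. We claim that $\theta(A)\leq\theta_1$, with equality only if $\iota$ is an isomorphism onto the ideal sheaf of a point. Suppose $\theta(A)\geq\theta_1$ and apply Proposition \ref{prop-pairs}. Case (2) is impossible by induction on the rank. Case (3) gives $\theta(A)\leq\theta(\OO_X)-8s<\theta_1$, which is also impossible. In case (1), we must have $C=0$ and $\length(Z)=1$. This proves the claim.

Since $\Lambda$ is finite, there is an $\eta>0$, independent of $j$, with the following property. If $\phi\in\Hom(W_t,I_p)$ is nonzero, then either $\iota_\phi$ is an isomorphism onto $I_p$, or $\theta(A_\phi)\leq\theta_1-\eta$. We call $\phi$ {\em good} in the first case. By Lemma \ref{lem-bounded}, a good $\phi$ induces a surjection
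$$\phi_*:\Ext^1(W_t,W_t)\to\Ext^1(W_t,I_p).$$

\smallskip\noindent\emph{Step 2: Most maps are good.} The set of $(t,p)\in T\times X$ with $\Ext^1(W_t,I_p)\neq0$ is closed, and by assumption it dominates $T$. Choose a smooth irreducible locally closed subvariety $J$ of this set such that $\dim J\geq\dim T$ and $\hom(W_t,I_p)$ is constant on $J$. The spaces $\Hom(W_t,I_p)$ form a subbundle $\bH'$ of the pullback of $\bH$ to $J$. Since $\Ext^2(W_t,I_p)=0$, its rank is at least $\chi(W_t,I_p)=r_j\theta_1$. Thus
$$\dim\bH'\geq\dim T+r_j\theta_1.$$
The fibers of $\bH'\to\bH$ have dimension at most two. By Proposition \ref{prop-count}(1), the nonzero maps that are not good form a subset of $\bH'$ of dimension at most
$$\dim T+r_j(\theta_1-\eta)+c_0+2.$$
For $j\gg0$, both this subset and the zero section have codimension at least three in $\bH'$. They are invariant under scaling. Hence, for a general $(t,p)\in J$, there is a three-dimensional subspace $R\subset\Hom(W_t,I_p)$ all of whose nonzero elements are good.

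\smallskip\noindent\emph{Step 3: The tangent space to $J$.} Fix such a point $(t,p)$ and a nonzero linear functional $\xi$ on $\Ext^1(W_t,I_p)$. For every nonzero $\phi\in R$, the functional $\xi\circ\phi_*\circ\kappa$ on $T_tT$ is nonzero, since $\phi_*$ and $\kappa$ are surjective. It depends linearly on $\phi$. Therefore, the common kernel of these functionals has codimension three in $T_tT$.

On the other hand, the vectors $\tau\in T_tT$ such that $(\tau,0)$ is tangent to $J$ form a subspace of dimension at least $\dim J-2\geq\dim T-2$. Since $\bH'$ is a vector bundle over $J$, every $\phi:W_t\to I_p$ extends to the first order deformation of $W_t$ given by such a $\tau$. Hence, $\phi_*\kappa(\tau)=0$, and this subspace lies in the common kernel. This contradiction completes the proof.
\end{proof}

\end{document}
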